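\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\def\R{\mathbb{R}}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{rem}[theo]{Remark}

\begin{document}
\title{\bf Non-convex level sets for elliptic problems in ellipsoids
or convex rings: two short proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent This paper is about the shape of positive solutions of
$\Delta u+f(u)=0$ with constant boundary values. Hamel, Nadirashvili and
Sire found a planar convex domain and a smooth function $f\ge1$ for which
the Dirichlet problem has two solutions, only one of which has all its
superlevel sets convex. We give a short proof of their theorem, based on
one unconstrained minimization and one application of the Cauchy--Schwarz
inequality. It works in every sufficiently elongated ellipse, and without
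change in flat ellipsoids of any dimension. We also obtain their
counterexample in convex rings from a single pair of barriers, for every
positive value on the inner boundary.
\end{abstract}

\section{Introduction and main results}\label{intro}

The subject of this paper is the geometry of the solutions of
$$\Delta u+f(u)=0$$
in a bounded domain of $\R^N$, $N\ge2$, which is convex or is a convex
ring. Hamel, Nadirashvili and Sire~\cite{hns} discovered that, in both
situations, constant boundary values do not force the superlevel sets of
$u$ to be convex. Our purpose is to give simpler proofs of their two main
theorems. In what follows, a smooth domain is a domain of class
$C^{2,\alpha}$, and solutions are of class $C^2$ up to the boundary.

We begin with a smooth bounded convex domain $\Omega$ and the problem
\begin{equation}\label{pbconvex}
\left\{\begin{array}{rcll}
\Delta u+f(u)&=&0&\hbox{in }\Omega,\\
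u&=&0&\hbox{on }\partial\Omega,\\
u&>&0&\hbox{in }\Omega.
\end{array}\right.
\end{equation}
A solution is \emph{quasiconcave} when $\{x\in\Omega;\ u(x)>\lambda\}$ is
convex for each $\lambda\ge0$. This property holds for $f=1$
(Makar-Limanov~\cite{ml} in the plane, Kennington~\cite{ke} in general),
for the principal eigenfunction (Brascamp and Lieb~\cite{bl}), for
$f(u)=u^p$ with $0<p<1$~\cite{ke}, and for any locally Lipschitz $f$ when
$\Omega$ is a ball (Gidas, Ni and Nirenberg~\cite{gnn}). Accounts of the
subject can be found in~\cite{ka,z2}. Lions~\cite[Remark~3]{li} expected
quasiconcavity to hold for general $f$.

This was disproved in~\cite[Theorem~1.1]{hns}: for some smooth bounded
convex domains of $\R^2$ and some $C^\infty$ functions $f\ge1$,
problem~\eqref{pbconvex} has one solution which is quasiconcave and one
which is not. The construction was taken up again in~\cite{aags}. Stable
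solutions with a non-convex superlevel set were found later, by Gui, Ruiz,
Xie and Xu~\cite{grxx} in an infinite strip and by Zhang~\cite{z1} in
bounded uniformly convex planar domains. The first of these works uses
heteroclinic connections. The second one uses a fold of the
one-dimensional problem and a slowly varying channel, and is related to
Wang's example~\cite{w} for the mean curvature equation. All these
constructions compare the solution with one-dimensional profiles. The
proof below needs no such comparison.

Write the points of $\R^N$ as $(x,y)\in\R^{N-1}\times\R$ and, for $a\ge1$,
let
\begin{equation}\label{defOmega}
\Omega_a=\Big\{(x,y);\ \frac{|x|^2}{a^2}+y^2<1\Big\}.
\end{equation}
The case $N=2$ of our first result contains~\cite[Theorem~1.1]{hns}.

\begin{theo}\label{th1}
Let $N\ge2$. For every large enough $a$, there is a bounded nondecreasing
$C^\infty$ function $f:[0,+\infty)\to\R$ with
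$$f(s)\ge1\ \hbox{ for all }s\ge0,$$
such that problem~\eqref{pbconvex} in $\Omega_a$ has a concave (hence
quasiconcave) solution $v$, and a solution $u$ which is not quasiconcave.
\end{theo}

\begin{rem}{\rm The outline of the construction is due to~\cite{hns}. From
that paper we take the elongated domain, the nonlinearity of the form
$c+\mu g'$ which is constant on the range of the torsion function, the
integral $\int g(u)$, the comparison with a fixed bump, and the final use
of aligned points. What differs is the analysis. The proof in~\cite{hns}
treats a constrained problem in a stadium. It relies on the theorems of
Makar-Limanov and of Gidas, Ni and Nirenberg, on a discussion of the
existence and the sign of a Lagrange multiplier, on upper and lower
expansions of the energy, and on a compactness argument combined with a
Liouville theorem in a strip. None of these is used here. We work with the
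difference $w=u-v$, where $v$ is a quadratic polynomial, and we minimize a
sum of two positive terms. The Dirichlet integral of $w$ is then bounded
independently of $a$, whereas quasiconcavity of $u$ would make it at least
of order $a^{N-1}$. We make no claim about the stability of $u$.}
\end{rem}

We turn to convex rings, that is, to the sets
$\Omega=\Omega_1\setminus\overline{\Omega_2}$ where $\Omega_1,\Omega_2$
are bounded convex domains with $\overline{\Omega_2}\subset\Omega_1$. Given
$M>0$, the problem is now
\begin{equation}\label{pbring}
\left\{\begin{array}{rcll}
\Delta u+f(u)&=&0&\hbox{in }\Omega,\\
u&=&0&\hbox{on }\partial\Omega_1,\\
u&=&M&\hbox{on }\partial\Omega_2,\\
u&>&0&\hbox{in }\Omega,
\end{array}\right.
\end{equation}
and $u$ is called quasiconcave when its extension $\overline u$ by $M$ in
$\Omega_2$ is quasiconcave in $\Omega_1$. Positive results go back to
Gabriel~\cite{g}, Lewis~\cite{le}, and Caffarelli and Spruck~\cite{cs}.
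Monneau and Shahgholian~\cite{ms} gave a planar counterexample. The one
in~\cite[Theorem~1.4]{hns} holds in all dimensions, for large $M$ and for
the locally Lipschitz functions $f:[0,+\infty)\to\R$ such that
\begin{equation}\label{hypf}
\left\{\begin{array}{l}
\sup f<+\infty,\\[2pt]
f(s)/s\hbox{ is decreasing in }s>0,\\[2pt]
f(0)>0,\ \hbox{ or else }\ f(0)=0\hbox{ and }\lim_{s\to0^+}f(s)/s>\lambda_1,
\end{array}\right.
\end{equation}
where $\lambda_1$ is the first Dirichlet eigenvalue of $-\Delta$ in
$\Omega_1$. Our second result is this theorem, with no restriction on $M$.

\begin{theo}\label{th2}
Let $N\ge2$, let $\Omega_1\subset\R^N$ be a smooth bounded convex domain
and let $f$ be a locally Lipschitz function satisfying~\eqref{hypf}. For
every $M>0$, there is a ball $\Omega_2$ with
$\overline{\Omega_2}\subset\Omega_1$ such that problem~\eqref{pbring} has
exactly one solution, and this solution is not quasiconcave.
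\end{theo}

\begin{rem}{\rm The idea of removing a small hole at a point where the
solution would otherwise be small also comes from~\cite{hns}. There, the
nonlinear problem is first solved in $\Omega_1$, and the hole is then
shrunk to a point by means of compactness and of a removable singularity
theorem. We read the conclusion directly from the barriers which give the
existence of $u$. The extension to variable coefficients
in~\cite[Section~3]{hns} is not considered here.}
\end{rem}

Theorem~\ref{th1} uses only Rellich's theorem, linear elliptic regularity
and the maximum principle, as in~\cite{gt}. Theorem~\ref{th2} uses in
addition the method of sub- and supersolutions, recalled in
Section~\ref{secrings}.

\section{Counterexamples in ellipsoids: proof of Theorem~\ref{th1}}
\label{secdomains}

There are four steps. We write down the concave solution $v$, and we
obtain a second solution $u=v+w$ by minimization. We then bound $w$ on
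horizontal hyperplanes, and we show that for large $a$ this bound is
incompatible with the quasiconcavity of $u$.

Define once and for all
$$g(s)=0\ \hbox{ for }s\le1,\qquad
g(s)=\int_0^{s-1}e^{-1/t}\,dt\ \hbox{ for }s>1.$$
This function is of class $C^\infty$ and $g'$ is nondecreasing. Since
$e^{-1/t}\le\min(1,t)$ for $t>0$,
\begin{equation}\label{propg}
0\le g'\le1\ \hbox{ in }\R,\qquad 0<g(s)\le(s-1)^2\ \hbox{ for }s>1.
\end{equation}

\medskip
{\it Step 1: the concave solution.} Let $a\ge1$ and
$$v(x,y)=1-\frac{|x|^2}{a^2}-y^2,\qquad c=-\Delta v=2+\frac{2(N-1)}{a^2}.$$
For any $\mu>0$, the function
\begin{equation}\label{deff}
f=c+\mu g'
\end{equation}
is of class $C^\infty$, bounded, nondecreasing and larger than $1$, and it
equals $c$ on $[0,1]$. Since $0<v\le1$ in $\Omega_a$ and $v=0$ on
$\partial\Omega_a$, the concave function $v$ solves~\eqref{pbconvex} in
$\Omega_a$, whatever the value of $\mu$.

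\medskip
{\it Step 2: an unconstrained variational problem.} For
$w\in H^1_0(\Omega_a)$, set
$$G(w)=\int_{\Omega_a}g(v+w),\qquad
E(w)=\int_{\Omega_a}|\nabla w|^2+\frac1{G(w)},$$
with $E(w)=+\infty$ if $G(w)=0$. The unit ball $B$ of $\R^N$ lies in every
$\Omega_a$. Fix $w_0\in C^\infty_c(B)$ with $w_0(0)>1$. As $v\ge0$ and $g$
is nonnegative and nondecreasing,
$$E(w_0)\le C:=\int_B|\nabla w_0|^2+\Big(\int_Bg(w_0)\Big)^{-1}<+\infty,$$
and \emph{the constant $C$ does not depend on $a$.}

A minimizing sequence for $E$ is bounded in $H^1_0(\Omega_a)$, and $G$
stays away from $0$ along it. A subsequence converges weakly in
$H^1_0(\Omega_a)$ and strongly in $L^2(\Omega_a)$. The functional $G$ is
continuous on $L^2(\Omega_a)$ because $g$ is Lipschitz, and the Dirichlet
integral is weakly lower semicontinuous. The limit $w$ is therefore a
minimizer, and $E(w)\le C$ gives
\begin{equation}\label{bounds}
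\int_{\Omega_a}|\nabla w|^2\le C\qquad\hbox{and}\qquad G(w)\ge\frac1C.
\end{equation}
Differentiating $t\mapsto E(w+t\phi)$ at $t=0$, for
$\phi\in C^\infty_c(\Omega_a)$, we find that $w$ is a weak solution of
$$-\Delta w=\mu\,g'(v+w)\ \hbox{ in }\Omega_a,\qquad
\hbox{with }\mu=\frac1{2G(w)^2}>0.$$
The right-hand side is bounded and nonnegative. Hence
$w\in C^\infty(\overline{\Omega_a})$ by the $L^p$ and Schauder estimates,
and $w\ge0$ by the maximum principle. With this $\mu$ in~\eqref{deff}, the
function
$$u=v+w\ge v$$
solves~\eqref{pbconvex} in $\Omega_a$, for the same $f$ as $v$.

\medskip
{\it Step 3: estimates on horizontal hyperplanes.} Extend $w$ by $0$ to a
Lipschitz function on $\R^N$. The following bound will be used twice.

\begin{lem}\label{lemslice}
For every $t\in[-1,1]$, one has
$\displaystyle\int_{\R^{N-1}}w(x,t)^2\,dx\le\frac C2$.
\end{lem}

\noindent{\bf Proof.} Since $w(x,\pm1)=0$, we have
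$2|w(x,t)|\le\int_{-1}^1|\partial_yw(x,y)|\,dy$. The Cauchy--Schwarz
inequality gives $w(x,t)^2\le\frac12\int_{-1}^1|\partial_yw(x,y)|^2\,dy$.
Integrate in $x$ and use~\eqref{bounds}.\hfill$\Box$

\medskip
The set $\{u\ge1\}$ is a compact subset of $\Omega_a$ containing the
origin. Let $P=(p,q)$ be a point of this set at which $|y|$ is largest,
and put $h=|q|<1$. Then $g(u)=0$ wherever $|y|>h$. Moreover $g(u)\le w^2$
throughout $\Omega_a$, by~\eqref{propg} and because $u-1\le w$. It follows
from~\eqref{bounds} and Lemma~\ref{lemslice} that
\begin{equation}\label{height}
\frac1C\le\int_{\Omega_a}g(u)\le\int_{-h}^h\int_{\R^{N-1}}w(x,y)^2\,dx\,dy
\le Ch,\qquad\hbox{so that}\quad h\ge C^{-2}.
\end{equation}

\medskip
{\it Step 4: a non-convex superlevel set when $a$ is large.} Suppose that
$$S=\Big\{(x,y)\in\Omega_a;\ u(x,y)>1-\frac{h^2}{16}\Big\}$$
is convex. This set contains $P$. Since $u\ge v$, it also contains every
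point $R=(x,0)$ with $|x|<ah/4$. It thus contains all the midpoints
$Q=(P+R)/2$, which fill an $(N-1)$-dimensional ball of radius $ah/8$ in
the hyperplane $\{y=q/2\}$. On this hyperplane $v\le1-h^2/4$, and so
$$w(Q)=u(Q)-v(Q)>\frac{h^2}4-\frac{h^2}{16}=\frac{3h^2}{16}$$
at each of these midpoints. If $\omega$ denotes the measure of the unit
ball of $\R^{N-1}$, Lemma~\ref{lemslice} with $t=q/2$ yields
$$\omega\,\Big(\frac{ah}8\Big)^{N-1}\Big(\frac{3h^2}{16}\Big)^2\le\frac C2.$$
By~\eqref{height}, this inequality fails as soon as $a$ exceeds a constant
depending only on $N$ and $C$. For all such $a$, the set $S$ is not convex
and $u$ is not quasiconcave. Theorem~\ref{th1} is proved.\hfill$\Box$

\section{Counterexamples in convex rings: proof of Theorem~\ref{th2}}
\label{secrings}

We use the following classical result~\cite{am,sa}. Let $\Omega$ be a
smooth bounded domain, let $b\in C^{2,\alpha}(\overline\Omega)$ and let
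$f$ be locally Lipschitz. Suppose that $u_-\le u_+$ are functions in
$C^2(\overline\Omega)$ such that
$$\Delta u_-+f(u_-)\ge0\ge\Delta u_++f(u_+)\ \hbox{ in }\Omega,\qquad
u_-\le b\le u_+\ \hbox{ on }\partial\Omega.$$
Then $\Delta u+f(u)=0$ has a solution $u\in C^2(\overline\Omega)$ with
$u=b$ on $\partial\Omega$ and $u_-\le u\le u_+$ in $\overline\Omega$.

Let $\Omega_1$, $f$ and $M$ be as in Theorem~\ref{th2}. We first choose
two barriers and the hole, we then solve~\eqref{pbring}, and we finally
evaluate the solution at three aligned points.

\medskip
{\it Step 1: the barriers and the hole.} By~\eqref{hypf}, there is
$\delta\in(0,M)$ such that $f(s)\ge\lambda_1s$ on $[0,\delta]$. Let $u_-$
be the positive first Dirichlet eigenfunction of $-\Delta$ in $\Omega_1$
with maximum $\delta$, and let $z\in\Omega_1$ satisfy $u_-(z)=\delta$. Let
$\psi$ solve $-\Delta\psi=\sup f$ in $\Omega_1$, with $\psi=0$ on
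$\partial\Omega_1$. Then
\begin{equation}\label{sub}
-\Delta u_-=\lambda_1u_-\le f(u_-)\le-\Delta\psi\ \hbox{ in }\Omega_1,
\end{equation}
and in particular $u_-\le\psi$.

Take $x_0\in\Omega_1$ so close to $\partial\Omega_1$ that
$\psi(x_0)<\delta/2$. Then $x_0\ne z$, and there is a point $Q$ of the
open segment $(x_0,z)$ with $\psi(Q)<\delta/2$. Set
$$\Gamma(x)=\log\frac{{\rm diam}\,\Omega_1}{|x-x_0|}\ \hbox{ if }N=2,\qquad
\Gamma(x)=|x-x_0|^{2-N}\ \hbox{ if }N\ge3.$$
This function is harmonic and nonnegative in
$\overline{\Omega_1}\setminus\{x_0\}$, and it tends to $+\infty$ at $x_0$.
Fix $\theta>0$ so small that $u_+=\psi+\theta\Gamma$ satisfies
$u_+(Q)<\delta/2$. Lastly, let $\Omega_2$ be a ball centered at $x_0$, so
small that $\overline{\Omega_2}\subset\Omega_1\setminus\{Q,z\}$ and
$u_+\ge M$ on $\partial\Omega_2$.

\medskip
{\it Step 2: existence and uniqueness in
$\Omega=\Omega_1\setminus\overline{\Omega_2}$.} In $\Omega$ we have
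$0<u_-\le u_+$, $-\Delta u_-\le f(u_-)$ by~\eqref{sub}, and
$-\Delta u_+=\sup f\ge f(u_+)$. Furthermore $u_-=0\le u_+$ on
$\partial\Omega_1$, and $u_-\le M\le u_+$ on $\partial\Omega_2$.
Problem~\eqref{pbring} therefore has a solution $u$ with
\begin{equation}\label{sandwich}
u_-\le u\le u_+\ \hbox{ in }\overline\Omega.
\end{equation}

Uniqueness follows from the usual argument for sublinear problems
(see~\cite{b,hns}), which we include for completeness. Suppose that a
nonnegative function $\zeta\in C^2(\overline\Omega)$ vanishes on
$\partial\Omega_1$, is positive on $\partial\Omega_2$, and satisfies
$-\Delta\zeta\ge-L\zeta$ for some constant $L\ge0$. By the strong maximum
principle and Hopf's lemma, $\zeta/{\rm dist}(\cdot,\partial\Omega_1)$
then lies between two positive constants in $\Omega$. This applies to any
two solutions $u_1,u_2$ of~\eqref{pbring}, because $f(0)\ge0$ and $f$ is
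locally Lipschitz. Hence $t=\sup_\Omega(u_1/u_2)$ is finite. If $t>1$, it
also applies to $\zeta=tu_2-u_1\ge0$, since $\zeta=(t-1)M$ on
$\partial\Omega_2$ and, by~\eqref{hypf},
$$-\Delta\zeta=tf(u_2)-f(u_1)\ge f(tu_2)-f(u_1)\ge-L\zeta$$
for some $L\ge0$. We get $\zeta\ge\sigma u_2$ for some $\sigma>0$, against
the definition of $t$. Thus $u_1\le u_2$, and $u_1=u_2$ by symmetry.

\medskip
{\it Step 3: a non-convex superlevel set.} By~\eqref{sandwich} and the
choices made in Step~1,
$$\overline u(x_0)=M>\delta,\qquad \overline u(z)\ge u_-(z)=\delta,\qquad
\overline u(Q)\le u_+(Q)<\frac\delta2.$$
Since $Q$ lies on the segment $[x_0,z]$, the set $\{\overline u>\delta/2\}$
is not convex. Theorem~\ref{th2} is proved.\hfill$\Box$

\end{document}
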